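# Limit laws for genetic hitchhiking at every recombination rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smadi proved laws of large numbers for the frequency of a neutral allele at the end of a selective sweep, in a two-locus birth–death model with carrying capacity $K$. For the hard sweep we find the size and the limit law of the fluctuations for every sequence of recombination probabilities $r_K\in[0,1]$. Complete loss of neutral diversity has its threshold at $r_K\asymp\log K/(K\log\log K)$. Above this threshold the fluctuations are successively Gaussian, 1-stable, governed by two branching martingales, and Gaussian again. We also prove a central limit theorem for the soft sweep.

## 1. Introduction

### 1.1 The model

We use the model of Smadi [15]. Each haploid individual carries $A$ or $a$ at a selected locus, and $b_1$ or $b_2$ at a neutral locus. Write $N_\alpha$ and $N_{\alpha b_i}$ for the numbers of individuals of each type, and put $z=(N_A,N_a)/K$. An $\alpha$-individual gives birth to an $\alpha$-individual at rate $f_\alpha$, and dies at rate
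$$d_\alpha(z)=D_\alpha+C_{\alpha A}z_A+C_{\alpha a}z_a,\qquad D_\alpha\ge0,\quad C_{\alpha\alpha'}>0 .$$

Let $r=r_K\in[0,1]$ and $\pi_\alpha(z)=f_\alpha z_\alpha/(f_Az_A+f_az_a)$, and let $\bar\alpha$ be the allele other than $\alpha$. With probability $r\pi_{\bar\alpha}$, a newborn of type $\alpha$ copies the neutral allele of a uniformly chosen $\bar\alpha$-individual. Otherwise it copies that of a uniformly chosen $\alpha$-individual. This gives exactly the rates (2.1)–(2.2) of [15].

Put $g_\alpha=f_\alpha-d_\alpha$, $\bar n_\alpha=(f_\alpha-D_\alpha)/C_{\alpha\alpha}$, $e_A=(\bar n_A,0)$ and $e_a=(0,\bar n_a)$. As in [15], assume
$$\bar n_A>0,\qquad \bar n_a>0,\qquad S:=g_a(e_A)>0,\qquad R:=-g_A(e_a)>0 .$$
Then every solution of
$$\dot z_\alpha=g_\alpha(z)z_\alpha\tag{1}$$
with $z_a>0$ converges to $e_a$; see [8].

Let $T$ be the extinction time of $A$, and let $\mathrm{Fix}=\{T<\infty,\ N_a(T)>0\}$. Set
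$$X=\frac{N_{ab_2}}{N_a},\qquad Y=\frac{N_{Ab_2}}{N_A},\qquad \ell=\log K,\qquad \theta=\theta_K=\frac{rf_a}{S}.$$

A **hard sweep** starts from a single $a$-individual, which carries $b_1$, with $N_A(0)=\bar n_AK+O(1)$ and $Y_0=q+O(1/K)$, where $0<q<1$. In this case $\mathbb P(\mathrm{Fix})\to S/f_a$ by [8].

A **soft sweep** starts with $N_A$ and $N_a$ both of order $K$.

### 1.2 Previous results

For the hard sweep, Smadi [15, Theorem 2] proved that, on Fix,
$$X_T-q(1-K^{-\theta})\to0\quad\text{in probability}\tag{2}$$
if $r\ell$ is bounded or tends to infinity. Her Theorem 1 is the law of large numbers for the soft sweep. Brink-Spalink and Smadi [7] found the first-order law of the ancestral partition of a fixed sample at two neutral loci, when $r\ell$ is bounded.

Sharper results are known at constant population size. Following Barton's analysis of the early random phase [4], Schweinsberg and Durrett [14] approximated the ancestral partition of a fixed sample in the Moran model with $2N$ chromosomes. Their error is $O((\log N)^{-2})$, for $r=O(1/\log N)$. Etheridge, Pfaffelhuber and Wakolbinger [9] proved the diffusion analogue. These theorems concern fixed samples under weak recombination, and they do not give a limit law for the rescaled population frequency. Sharp approximations of the invading population alone are in [2, 3].

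The mechanisms behind our limits are known in models without competition. The 1-stable law arises from the Luria–Delbrück distribution [12] and in Yule processes with rare mutations [5, 6, 13]. A transition at eigenvalue ratio $1/2$ is classical for urns and branching processes [1, 11]. We use both ideas. To our knowledge, no fluctuation theorem for $X_T$ was known in any regime.

### 1.3 New results

Put $h_a=f_a\pi_A$ and $h_A=f_A\pi_a$. Given a solution $\gamma$ of (1) with positive coordinates, write $\bar h_\alpha(u)=h_\alpha(\gamma(u))$ and
$$\omega(u)=1-r\int_u^\infty\bar h_a(v)\exp\Big(-r\int_u^v(\bar h_a+\bar h_A)\Big)dv .\tag{3}$$

For the hard sweep, $\gamma$ is the orbit that leaves the saddle $e_A$ along its unstable manifold and converges to $e_a$. We normalise it by $\gamma_a(u)\sim e^{Su}$ as $u\to-\infty$. Then $\bar h_a-f_a$ and $\bar h_A$ are $O(e^{Su})$ at $-\infty$, and $\bar h_a\asymp\gamma_A\asymp e^{-Ru}$ at $+\infty$. For $0<r<S/f_a$ define the positive continuous function
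$$\kappa(r)=r\int_{\mathbb R}\bar h_A(v)\exp\Big(-rf_av-r\int_{-\infty}^v(\bar h_a+\bar h_A-f_a)\Big)dv .\tag{4}$$
We will see that $\kappa(r)=1+O(r)$ as $r\to0$. If $f_A=f_a$ and all $C_{\alpha\alpha'}$ are equal, then $\gamma_a/\gamma_A=e^{Su}/\bar n_A$, which gives $\kappa=\bar n_A^{-\theta}\pi\theta/\sin\pi\theta$.

Put
$$c_A=\frac{2f_A}{S\bar n_A},\qquad c_a=\frac{2f_a}{R\bar n_a}.$$
Let $\xi$ be standard normal. Let $\Lambda$ be independent of $\xi$, with the 1-stable (Landau) law
$$\mathbb Ee^{iu\Lambda}=\exp\big(-\tfrac\pi2|u|-iu\log|u|\big).$$

Finally, let $Z$ be a linear birth–death process with birth rate $f_a$ and death rate $f_a-S$, started from one individual carrying $b_1$. Fix $r_0$ with $\theta_0=r_0f_a/S\in(0,\frac12)$. Each newborn keeps its parent's allele with probability $1-r_0$. Otherwise it receives $b_2$ with probability $q$ and $b_1$ with probability $1-q$. If $Z^{(2)}$ counts the carriers of $b_2$, the limits
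$$W=\lim_{t\to\infty}e^{-St}Z_t,\qquad V=\lim_{t\to\infty}e^{-(1-\theta_0)St}\big(Z_t-Z^{(2)}_t/q\big)$$
exist almost surely (Section 5.1).

**Theorem 1 (hard sweep).** *The following hold conditionally on* Fix.

**(i)** *Suppose $rK\log\ell/\ell\to\lambda\in[0,\infty)$. Then*
$$\mathbb P\big(N_{ab_2}(T)=0\mid\mathrm{Fix}\big)\to e^{-\lambda q\bar n_aR/S},\qquad \frac{N_{ab_2}(T)}{\ell}\Rightarrow\frac{f_a}{R}\sum_{i=1}^{\mathcal N}E_i .$$
*Here $\mathcal N$ is Poisson with mean $\lambda q\bar n_aR/S$, the $E_i$ are standard exponential, and all are independent.*

**(ii)** *Suppose $r\to0$ and $rK\log\ell/\ell\to\infty$. Put*
$$m_K=q\big(1-\kappa(r)(qrK)^{-\theta}\big),\qquad a_K=q\theta K^{-\theta},\qquad s_K^2=c_am_K(1-m_K)\frac{\ell}{K}.$$
*Then*
$$X_T=m_K+a_K\Lambda_K+s_K\xi_K,\qquad\text{where}\quad(\Lambda_K,\xi_K)\Rightarrow(\Lambda,\xi).$$
*The Gaussian term dominates if $rK\ll\ell\log\ell$, and the stable term dominates if $rK\gg\ell\log\ell$.*

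**(iii)** *Suppose $r\to r_0$ with $\theta_0\in(0,\frac12)$. Then*
$$K^{\theta}(q-X_T)\Rightarrow q\,\kappa(r_0)\,VW^{\theta_0-1},$$
*where the right side is conditioned on $W>0$. The support of the limit is unbounded above and below.*

**(iv)** *Suppose $\liminf\theta\ge\frac12$. Then $(X_T-q)/\sigma_K\Rightarrow\xi$, where*
$$\sigma_K^2=q(1-q)\left[(c_A+c_a)\frac{\ell}{K}+\kappa\Big(\frac{S}{2f_a}\Big)^2\,\frac{2f_a-S}{S}\,K^{-2\theta}\int_1^Kx^{2\theta-2}dx\right].$$

Every sequence $(r_K)$ has a subsequence in one of these four cases, so the classification is complete and contains (2). It has the following consequences.

- In Smadi's weak regime with $\theta=b/\ell$, $b>0$, the centring in (2) is off by more than the fluctuations:
$$X_T=q(1-e^{-b})-qbe^{-b}\,\frac{\log\log K}{\log K}+O_P\Big(\frac1{\log K}\Big).$$
- Her strong regime contains a phase transition. The effect of the founding haplotype dominates genetic drift when $\theta$ stays below $\frac12$, and is negligible when $\theta$ stays above $\frac12$. Part (iv) covers the whole window $\theta\to\frac12$.
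- In case (iii), the allele carried by the founder *decreases* in frequency with probability bounded away from zero.

**Theorem 2 (soft sweep).** *Let $N_{\alpha b_i}(0)=\lfloor z^0_{\alpha b_i}K\rfloor$, where $z^0_A$, $z^0_{ab_1}$ and $z^0_{ab_2}$ are positive. Let $\gamma$ solve* (1) *from $(z_A^0,z_a^0)$, and put*
$$\bar m_K=\omega(0)\frac{z^0_{ab_2}}{z^0_a}+(1-\omega(0))\frac{z^0_{Ab_2}}{z^0_A}.$$
*For every sequence $(r_K)$,*
$$\frac{X_T-\bar m_K}{\sqrt{c_a\bar m_K(1-\bar m_K)\,\ell/K}}\Rightarrow\xi .$$

Here $1-\omega(0)$ is Smadi's $F(z^0,r)$, and her Theorem 1 states that $X_T-\bar m_K\to0$.

To prove Theorem 1 we condition on the whole path of $(N_A,N_a)$, as is done for genealogies in [4, 14, 15]. Given that path, $X_T$ is the terminal value of an explicit martingale. We then determine which part of the sweep produces its fluctuations.

## 2. Conventions and tools

Write $\hat{\mathbb P}=\mathbb P(\cdot\mid\mathrm{Fix})$. The symbols $O_P$, $o_P$ and "whp" (with probability tending to one) refer to $\hat{\mathbb P}$ unless stated otherwise. An estimate stated for a range of times is uniform over that range. Constants $c,C>0$ do not depend on $K$ or $r$. Theorem 1 is trivial when $r=0$, so in its proof we assume $r>0$.

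An *$\alpha$-event* is a birth or death of an $\alpha$-individual. Let $\tau_n$ be the hitting time of $n$ by $N_a$. An integer sequence $n=n_K$ is *mesoscopic* if $n\to\infty$ and $n/K\to0$. Compensators are taken under $\mathbb P$, in the natural filtration $(\mathcal F_t)$.

We use three standard tools.

**(T1) Sums over events.** Consider a sum of nonnegative terms over the events between two stopping times, each term being determined by the past and by the type of the event.

- If its compensator is $O_P(x_K)$, so is the sum.
- If the compensator of the sum of squared terms is $O_P(x_K^2)$, then the sum minus its compensator is uniformly $O_P(x_K)$.

The same holds with $o_P$. To see this, stop the relevant continuous compensator at a fixed level and apply Markov's or Doob's inequality under $\mathbb P$. The bounds pass to $\hat{\mathbb P}$ because $\mathbb P(\mathrm{Fix})$ is bounded below.

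**(T2) Coupling.** From a stopping time on, drive some coordinates of the process and a given Markov chain by the same Poisson measures, with the same initial value. The intensity of the first disagreement is at most the sum of the absolute differences of the jump intensities. If the integral of this discrepancy, up to the first disagreement, tends to zero in probability, the two processes agree with probability tending to one.

**(T3) Martingale central limit theorem** [10, Section VIII.3]. Consider square-integrable martingales starting at zero, in discrete or continuous time. Suppose that their terminal predictable quadratic variations tend to $1$ in probability, and that their jumps are bounded by an $o_P(1)$ variable measurable at time zero. Then their terminal values converge in law to $\xi$.

## 3. The path of the sweep

Let $k=\lceil K^{1/4}\rceil$ and define the stopping time
$$t_*=\tau_k+S^{-1}\log(K/k).$$
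The next proposition is in the spirit of [2, 3]. We prove the form we need.

**Proposition 3.** *Let $n\le n'$ be mesoscopic. Then $\mathbb P(\mathrm{Fix}\,\triangle\,\{\tau_n<\infty\})\to0$, and the following hold.*

(a) *$t_*=\ell/S+O_P(1)$, $\ T-t_*=\ell/R+o_P(\ell)$, and $z(t)=\gamma(t-t_*)+o_P(1)$ on $[0,T]$.*

(b) *$\log z_a(t)-S(t-t_*)$ is $O_P(1)$ on $[0,t_*]$, and is $o_P(1)$ on $[\tau_n,\tau_{n'}]$.*

(c) *Whp, $|z(t_*+u)-e_a|\le C(e^{-cu}+K^{-1/3})$ for $0\le u\le T-t_*$.*

(d) *$\int_0^T|h_a(z(t))-\bar h_a(t-t_*)|\,dt=o_P(1)$.*

In particular, whp $z$ is bounded, $z_A\ge c$ on $[0,t_*]$, and $z_a\ge c$ on $[t_*,T]$.

*Proof.* We work under $\mathbb P$ and pass to $\hat{\mathbb P}$ in Step 5.

*Step 1: comparison with the flow.* The generator applied to $(z_A+z_a)^2$ is at most $C-(z_A+z_a)^2$, so $\mathbb E|z(t)|^2\le C$. The martingale part of $z$ therefore has second moment at most $Ct/K$. By Doob's inequality it is bounded by $K^{-1/3}$ on $[0,\ell^2]$, with probability tending to one. The pathwise bounds below hold on that event and within that time interval.

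Let $\Phi$ be the flow of (1). For fixed $h$ and $z(t)$ in a bounded set, Gronwall's lemma gives
$$\sup_{u\le h}|z(t+u)-\Phi_u(z(t))|\le C_hK^{-1/3}.\tag{5}$$
The point $e_a$ is linearly stable, so for some $h$ the map $\Phi_h$ halves the distance to $e_a$ in a neighbourhood of $e_a$. Iterating (5) shows that, if $z(t)$ is close enough to $e_a$,
$$|z(t+u)-e_a|\le C\big(e^{-cu}|z(t)-e_a|+K^{-1/3}\big).\tag{6}$$

Apply the same argument to the logistic equation for $z_A$, treating $C_{Aa}z_Az_a$ as a perturbation. For a small fixed $\varepsilon$ and $\tau^\varepsilon=\tau_{\lceil\varepsilon K\rceil}$, it gives
$$|z_A(t)-\bar n_A|\le C\Big(\sup_{s\le t}z_a(s)+K^{-1/3}\Big),\qquad t\le\tau^\varepsilon .\tag{7}$$
Decrease $\varepsilon$ so that $g_a(z(t))\ge S/2$ at these times.

*Step 2: up to level $k$.* By (7), the integrated discrepancy between $N_a$ and $Z$ before $\tau_k\wedge\ell^2$ is $O(\ell^2kK^{-1/3})=o(1)$. The process $Z$ hits $0$ or $k$ before time $\ell/S$ with probability tending to one. By (T2) we may therefore take $N_a=Z$ until $\tau_k\wedge\tau_0$.

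The survival event of $Z$ has probability $S/f_a$, and on it $e^{-St}Z_t\to W\in(0,\infty)$. For $t\le\tau_k$,
$$\log z_a(t)-S(t-t_*)=\log(e^{-St}Z_t)-\log(e^{-S\tau_k}Z_{\tau_k}).$$
This proves the estimate for $t_*$, and (b) up to time $\tau_k$. It also gives $\mathbb P(\tau_{n\wedge k}<\infty)\to S/f_a$ for every mesoscopic $n$. From now on we condition on $\tau_k<\infty$.

*Step 3: from $k$ to $\varepsilon K$.* Consider the nonnegative local martingale
$$\mathcal W_t=k^{-1}N_a(t)\exp\Big(-\int_{\tau_k}^tg_a(z(s))\,ds\Big),$$
stopped when $g_a<S/2$. Its bracket has density at most $2f_ak^{-1}\mathcal W_te^{-S(t-\tau_k)/2}$. Hence $\mathbb E\sup|\mathcal W-1|^2\le C/k$.

Consequently, with probability tending to one, $\tau^\varepsilon\le C\ell$ and
$$N_a(s)\le2e^{-S(t-s)/2}N_a(t)\qquad\text{for }\tau_k\le s\le t\le\tau^\varepsilon.$$
With (7), this gives $\int_{\tau_k}^t|g_a-S|\le Cz_a(t)+o(1)$. So there are constants $\delta_K\to0$ such that, with probability tending to one,
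$$|z(t)-e_A|+|\log z_a(t)-S(t-t_*)|\le Cz_a(t)+\delta_K,\qquad\tau_k\le t\le\tau^\varepsilon .\tag{8}$$

*Step 4: identifying the limit.* Take any sequence of paths satisfying (5)–(8). Then $\tau^\varepsilon-t_*$ is bounded and $\tau_k-t_*\to-\infty$. By (5), every subsequence of $z(t_*+\cdot)$ has a further subsequence that converges locally uniformly to a solution $\tilde\gamma$ of (1) on $\mathbb R$.

By (8), $\tilde\gamma(u)\to e_A$ and $e^{-Su}\tilde\gamma_a(u)\to1$ as $u\to-\infty$. Uniqueness of the unstable manifold gives $\tilde\gamma=\gamma$. The bounds (6)–(8) control the two tails, so $z(t)-\gamma(t-t_*)\to0$ uniformly on $[0,\ell^2]$. They also give (c) and the rest of (b).

*Step 5: extinction of $A$.* Fix a small $\delta>0$. For large $M$ we have $|g_A+R|\le\delta$ on $[t_*+M,\ell^2]$. On this interval $N_A$ lies between two linear birth–death processes with birth rate $f_A$ and death rates $f_A+R\pm\delta$. Both start from $N_A(t_*+M)\asymp K$ individuals, and they die out after times $(1+o_P(1))\ell/(R\pm\delta)$. This proves the estimate for $T$.

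Thus, given $\tau_k<\infty$, both Fix and $\{\tau_n<\infty\}$ have probability tending to one. Together with Step 2 and $\mathbb P(\mathrm{Fix})\to S/f_a$, this proves the first assertion of the proposition. All the estimates therefore hold under $\hat{\mathbb P}$.

For (d), split the integral at $t_*\pm M$.

- Before $t_*-M$, use $|h_a-f_a|\le Cz_a$ and (b). This gives $O_P(1)e^{-SM}$.
- On the middle interval, use (a).
- After $t_*+M$, use $h_a\le Cz_A$. The integral of the dominating linear process, divided by $K$, has conditional mean at most $Cz_A(t_*+M)$.

Let $K\to\infty$ and then $M\to\infty$. ∎

## 4. A conditional martingale

### 4.1 Construction

The process $(N_A,N_a)$ is autonomous. We can generate its whole path first, and then assign the neutral alleles event by event. Let $\mathcal G_t$ be generated by that whole path and by the neutral composition up to time $t$. The event Fix and the times $T,t_*,\tau_n$ are $\mathcal G_0$-measurable. We work on Fix and set $Y_T=Y_{T-}$.

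Let $H_\alpha$ start at zero and increase by $\pi_{\bar\alpha}(z(t-))/N_\alpha(t)$ at each $\alpha$-birth time $t$. These jumps are at most $1/2$. From the definition of the model,
$$dX=r(Y-X)_-\,dH_a+dM^X,\qquad dY=r(X-Y)_-\,dH_A+dM^Y,\tag{9}$$
where $M^X$ and $M^Y$ are $(\mathcal G_t)$-martingales indexed by the successive events. They jump only at $a$-events and $A$-events, respectively.

Let $\chi_t$ be the conditional probability that the individual born or dying at time $t$ carries $b_2$. At an $\alpha$-event $t<T$, the martingale jump is at most $1/N_\alpha(t)$ in absolute value, and has conditional variance $\chi_t(1-\chi_t)/N_\alpha(t)^2$. Moreover,
$$|\chi_t-X_{t-}|\le r\pi_A\ \text{ at $a$-events},\qquad|\chi_t-Y_{t-}|\le r\pi_a\ \text{ at $A$-events}.\tag{10}$$

Define a $\mathcal G_0$-measurable step function $w:[0,T]\to[0,1]$ backwards from $w_T=1$, by
$$w_{t-}=w_t-rw_t\,\Delta H_a(t)+r(1-w_t)\,\Delta H_A(t).\tag{11}$$
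Put $\Pi_t=w_tX_t+(1-w_t)Y_t$. The drift terms cancel at each event, so
$$\Pi_t=\Pi_0+\int_{(0,t]}w_s\,dM^X_s+\int_{(0,t]}(1-w_s)\,dM_s^Y,\qquad\Pi_T=X_T .\tag{12}$$

Let $\nu_\alpha$ be the measure with mass $N_\alpha(t)^{-2}$ at each $\alpha$-event $t<T$. Put $\mu_a=w^2\nu_a$ and $\mu_A=(1-w)^2\nu_A$. These measures are $\mathcal G_0$-measurable, and
$$\langle\Pi\rangle_T=\int\chi(1-\chi)\,d(\mu_a+\mu_A).\tag{13}$$

### 4.2 The weights

Put $\Gamma(t,s)=\prod_{t<v\le s}(1-r\Delta H_a(v))$ and $\theta'=\min(\theta,\frac34)$.

**Lemma 4.** *Let $n\le n'$ be mesoscopic.*

(a) *For $0\le t\le s\le T$, both $H_a(s)-H_a(t)$ and $-r^{-1}\log\Gamma(t,s)$ equal $\int_t^s\bar h_a(v-t_*)\,dv+O_P(1)$. For $t\ge\tau_n$ the error is $o_P(1)$.*

(b) *$1-w_t$ is $O_P(r\ell)$ on $[0,T]$, $O_P(r)$ on $[t_*,T]$, and $o_P(r)$ on $[t_*+\sqrt\ell,T]$.*

(c) *$w_t\le O_P(1)\,z_a(t)^{\theta'}$ on $[0,t_*]$.*

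(d) *If $\theta\le\frac34$, then $\kappa(r)=1+O(r)$, and on $[\tau_n,\tau_{n'}]$*
$$w_t=\kappa(r)\,z_a(t)^\theta\,(1+o_P(r)).$$

The error in (d) is $o_P(r)$, not just $o_P(1)$. This precision is needed to centre the stable limit.

*Proof.* (a) By Proposition 3,
$$\int_0^T\frac{dt}{N_a}=O_P(1),\qquad\int_{\tau_n}^T\frac{dt}{N_a}=O_P\Big(\frac1n+\frac\ell K\Big).\tag{14}$$
The compensator of $H_a$ has density $h_a(z)N_a/(N_a+1)$. That of $\sum(\Delta H_a)^2$ has density at most $f_a/N_a$. Apply (T1), Proposition 3(d), and the estimate $-r^{-1}\log(1-rx)=x+O(x^2)$ for $0\le x\le\frac12$.

(b) Solving (11) gives, for $t\le t'\le T$,
$$w_t=\Gamma(t,t')w_{t'}+r\int_{(t,t']}\Gamma(t,s)(1-w_s)\,dH_A(s).\tag{15}$$
Hence $1-w_t\le1-\Gamma(t,T)\le r(H_a(T)-H_a(t))$, and (a) applies.

(c) The compensator of $\int_0^{t_*}z_a^{-7/8}dH_A$ is whp at most $C\int_0^{t_*}z_a^{1/8}dt=O_P(1)$. By (T1) and Proposition 3(b), uniformly in $M\ge0$,
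$$\int_{[0,t_*-M]}e^{-\frac34S(s-t_*)}\,dH_A(s)\le O_P(1)\,e^{-SM/8}.\tag{16}$$
By (a), $\Gamma(t,s)\le O_P(1)e^{-\theta'S(s-t)}$ for $t\le s\le t_*$. Insert this in (15) with $t'=t_*$, and use (16) with $M=0$. We get $w_t\le O_P(1)e^{\theta'S(t-t_*)}$, which proves (c).

(d) By (15),
$$w_t=\Gamma(t,T)(1+rJ_t),\qquad J_t=\int_{(t,T]}\frac{1-w_s}{\Gamma(s,T)}\,dH_A(s).$$
The function (3) takes values in $[0,1]$, tends to $1$ at $+\infty$, and satisfies
$$\omega'=r\bar h_a\omega-r\bar h_A(1-\omega).\tag{17}$$
With $\bar\Gamma(u)=\exp(-r\int_u^\infty\bar h_a)$, we therefore have
$$\omega(u)=\bar\Gamma(u)(1+rj(u)),\qquad j(u)=\int_u^\infty\frac{1-\omega}{\bar\Gamma}\,\bar h_A .$$
We claim that
$$\sup_{t\le T}|J_t-j(t-t_*)|=o_P(1).\tag{18}$$
Fix $M$ and consider three ranges of $t$.

*Right tail.* Since $w\le1$, we have $rJ_t\le\Gamma(t,T)^{-1}-1$. By (a), $J_t\le Ce^{-cM}+o_P(1)$ for $t\ge t_*+M$. Likewise $j(u)\le Ce^{-cM}$ for $u\ge M$.

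*Left tail.* By (a), (16) and $\theta\le\frac34$, we have $J_0-J_{t_*-M}\le O_P(1)e^{-SM/8}$. Likewise $j(-\infty)-j(-M)\le Ce^{-SM/4}$.

*The window $|t-t_*|\le M$.* Here
$$J_t=J_{t_*+M}+\int_{(t,t_*+M]}\big(\Gamma(s,T)^{-1}-1-rJ_s\big)\,dH_A(s).$$
By (T1) and Proposition 3(a), the increments of $H_A$ on the window are within $o_P(1)$ of those of $\int\bar h_A(s-t_*)ds$. The functions $\Gamma(\cdot,T)^{-1}$ and $J$ are monotone and $O_P(1)$ there. Integration by parts therefore lets us replace $dH_A$ by $\bar h_A(s-t_*)ds$, at a cost $o_P(1)$. By (a), the difference $e(u)=J_{t_*+u}-j(u)$ then satisfies
$$e(u)=G(u)-r\int_u^M\bar h_A\,e,\qquad G(u)=e(M)+o_P(1).$$
The solution of this equation is
$$e(u)=G(u)-\int_u^Mr\bar h_A(v)\exp\Big(-r\int_u^v\bar h_A\Big)G(v)\,dv,$$
so $\sup|e|\le2\sup|G|$ on $[-M,M]$. Letting $K\to\infty$ and then $M\to\infty$ proves (18).

It remains to identify the constant. Since $r>0$ and $\int^\infty\bar h_A=\infty$, formula (3) can be rewritten as
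$$\omega(u)=r\int_u^\infty\bar h_A(v)\exp\Big(-r\int_u^v(\bar h_a+\bar h_A)\Big)dv.$$
Let $\kappa_1=\int_{\mathbb R}(\bar h_a(v)-f_a\mathbf 1_{v<0})\,dv$. Comparing with (4),
$$\kappa(r)=\lim_{u\to-\infty}e^{-rf_au}\omega(u)=e^{-r\kappa_1}\big(1+rj(-\infty)\big).$$
As $j(-\infty)$ is bounded for $\theta\le\frac34$, we get $\kappa(r)=1+O(r)$.

On $[\tau_n,\tau_{n'}]$, part (a) and Proposition 3(b) give $\Gamma(t,T)=z_a(t)^\theta e^{-r\kappa_1}(1+o_P(r))$, and (18) gives $J_t=j(-\infty)+o_P(1)$. This proves (d). ∎

### 4.3 The noise

**Lemma 5.** *Let $n$ be mesoscopic.*

(a) *We have $\nu_a(\tau_n,T]=o_P(1)$, and*
$$K\nu_A(s,t]=\frac{2f_A}{\bar n_A}(t-s)+o_P(\ell)\quad(0\le s\le t\le t_*),$$
$$K\nu_a(s,t]=\frac{2f_a}{\bar n_a}(t-s)+o_P(\ell)\quad(t_*\le s\le t\le T).$$

(b) *$\mu_A(t_*,T]=O_P(r^2/K)$ and $\mu_A[0,T]=O_P\big(\min(1,r^2\ell^2)\,\ell/K\big)$.*

(c) *The $\mu_a$-masses of $[0,t_*]$, $[0,\tau_n]$ and $(\tau_n,t_*]$ are $O_P(K^{-2\theta'}\int x^{2\theta'-2}dx)$, where the integral is over $[1,K]$, $[1,n]$ and $[n,K]$ respectively. If $\limsup\theta<\frac12$, then*
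$$\int_{(\tau_n,t_*]}(1+t-\tau_n)\,\mu_a(dt)=O_P(K^{-2\theta}n^{2\theta-1}).$$

(d) *$\hat{\mathbb E}\big[\sup_{t\le\tau_n}|Y_t-q|\,\big|\,\mathcal G_0\big]=O_P\big(\sqrt{\ell/K}+rn/K\big)$.*

*Proof.* The compensator of $\nu_\alpha$ has density $(f_\alpha+d_\alpha(z))N_\alpha^{-1}(1+O(1/N_\alpha))$, and $d_\alpha(e_\alpha)=f_\alpha$. So (a) follows from (T1), Proposition 3(a) and (14).

For (c), Lemma 4(c) bounds $\mu_a$ on $[0,t_*]$ by $O_P(1)K^{-2\theta'}N_a^{2\theta'}\nu_a$. The compensator of $N_a^{2\theta'}\nu_a$ has density at most $CN_a^{2\theta'-1}$. Use $N_a(t)=Ke^{S(t-t_*)+O_P(1)}$, integrate, and apply (T1).

For (d), by (9) and Doob's inequality the left side is at most
$$|Y_0-q|+2\nu_A[0,\tau_n]^{1/2}+rH_A(\tau_n).$$
The compensator of $H_A(\tau_n)$ is whp at most $C\int_0^{\tau_n}z_a=O_P(n/K)$. Now use (T1) and (a).

For (b), the second bound follows from the first, part (a) and Lemma 4(b). To prove the first, choose a ball around $e_a$ on which $g_A\le-R/2$ and $z_a\ge\bar n_a/2$. Fix $M$ so that whp $z$ stays in this ball during $[t_*+M,T]$. On $(t_*,t_*+M]$, the measure $\nu_A$ has mass $O_P(1/K)$ and $1-w=O_P(r)$, so this interval contributes $O_P(r^2/K)$.

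For the remaining interval, work under $\mathbb P(\cdot\mid\tau_k<\infty)$. Let $\rho$ be the first time from $t_*+M$ on at which $z$ is outside the ball or $N_A=0$. Then $\rho=T$ whp. Domination by a subcritical linear birth–death process gives, for stopping times $s\in[t_*+M,\rho]$,
$$\mathbb E\Big[\int_s^\rho N_A(t)^i\,dt\,\Big|\,\mathcal F_s\Big]\le CN_A(s)^i,\qquad i=1,2 .$$

Put $Q_s=K(H_a(\rho)-H_a(s))$. Before $\rho$, the process $KH_a$ has bounded jumps and compensator density at most $CN_A$. Thus $\mathbb E[Q_s\mid\mathcal F_s]\le CN_A(s)$. The identity
$$Q_s^2=\sum_{s<t\le\rho}K\Delta H_a(t)\big(K\Delta H_a(t)+2Q_t\big)$$
then gives $\mathbb E[Q_s^2\mid\mathcal F_s]\le CN_A(s)^2$.

The expected number of $A$-events in $(t_*+M,\rho)$ is at most $CK$. So the sum of $Q_t^2/N_A(t)^2$ over these events has mean at most $CK$. Since $1-w_t\le rQ_t/K$ on $\{\rho=T\}$, part (b) follows. ∎

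## 5. Recombination bounded away from zero

### 5.1 Proof of Theorem 1(iii)

The process $U=Z-Z^{(2)}/q$ has drift $(1-\theta_0)SU$. So $e^{-(1-\theta_0)St}U_t$ is a martingale, and its bracket has expected density at most $Ce^{(2\theta_0-1)St}$. It is bounded in $L^2$, hence $V$ exists.

On bounded time intervals, the law of large numbers for density-dependent chains gives $z\to e_A$ and $Y\to q$. By (T2), $(N_a,N_{ab_2})$ agrees with $(Z,Z^{(2)})$ until $\tau_n\wedge\tau_0$, with $\mathbb P$-probability tending to one, for each fixed $n$. The same therefore holds if $n\to\infty$ slowly enough. Choose such an $n$ with $n\le\ell$ and $n^{\theta-\theta_0}\to1$.

On survival, $U_tZ_t^{\theta_0-1}\to VW^{\theta_0-1}$ almost surely. By the first assertion of Proposition 3,
$$n^\theta(q-X_{\tau_n})\Rightarrow qVW^{\theta_0-1}\quad\text{conditioned on }W>0 .$$
Lemmas 4(d) and 5(d) give
$$q-\Pi_{\tau_n}=\kappa(r)(n/K)^\theta(1+o_P(1))(q-X_{\tau_n})+O_P\big(\sqrt{\ell/K}\big).$$
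By (13) and Lemma 5, the conditional variance of $X_T-\Pi_{\tau_n}$ is
$$O_P\big(K^{-2\theta}n^{2\theta-1}+\ell/K\big)=o_P(K^{-2\theta}).$$
The convergence follows.

For the support, note that for every $m$ the branching process reaches, with positive probability, the state with $m$ individuals all carrying $b_1$. The same is true with $b_2$. Restarting the clock at such a state does not change $VW^{\theta_0-1}$. By the branching property and the law of large numbers, as $m\to\infty$ this variable is then $m^{\theta_0}(1+o_P(1))$ in the first case, and $m^{\theta_0}(1-1/q+o_P(1))$ in the second. ∎

### 5.2 Proof of Theorem 1(iv)

Passing to subsequences, assume that $\theta\to\theta_0\ge\frac12$. Choose $n\to\infty$ with $\log n=o(\ell)$. If $\theta_0=\frac12$, require also that $|2\theta-1|\log n\to0$. Put
$$n'=\lceil K/n\rceil,\qquad B=(\tau_n,\tau_{n'}],\qquad B'=(t_*+\sqrt\ell,T],\qquad v_K=\frac{\sigma_K^2}{q(1-q)}.$$

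*Step 1: the total mass.* We show that
$$\mu_A(B)+\mu_a(B)+\mu_a(B')=(1+o_P(1))\,v_K,\tag{19}$$
and that the rest of $\mu_A+\mu_a$ has mass $o_P(v_K)$.

By Lemma 4, $w=o_P(1)$ on $B$ and $w=1-o_P(1)$ on $B'$. Lemma 5(a) gives
$$\mu_A(B)=(c_A+o_P(1))\frac\ell K,\qquad\mu_a(B')=(c_a+o_P(1))\frac\ell K .$$
By Lemma 5(a) and (b), the rest of $\mu_A$, and the rest of $\mu_a$ after $t_*$, have mass $o_P(\ell/K)$.

If $\theta_0>\frac12$, then $\mu_a[0,t_*]=O_P(1/K)$ by Lemma 5(c). The last term of $v_K$ is $O(1/K)$ as well, so the claim holds.

Now let $\theta_0=\frac12$, and put $I_K=\int_1^Kx^{2\theta-2}dx$. In the variable $\log x\in[0,\ell]$, the probability measure $I_K^{-1}x^{2\theta-2}dx$ has density at most $|2\theta-1|+1/\ell$. Thus $I_K\to\infty$, and $[1,n]$ and $[n',K]$ contribute $o(I_K)$. By Lemma 5(c),
$$\mu_a([0,t_*]\setminus B)=o_P(K^{-2\theta}I_K).$$
By Lemma 4(d),
$$\mu_a(B)=(1+o_P(1))\,\kappa\Big(\frac S{2f_a}\Big)^2K^{-2\theta}\int_BN_a^{2\theta}\,d\nu_a .$$
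By Proposition 3, the compensator of the last integral is
$$(1+o_P(1))(2f_a-S)\int_BN_a^{2\theta-1}dt=(1+o_P(1))\frac{2f_a-S}{S}\,I_K .$$
The compensator of the squared terms is at most $C\int_0^{t_*}N_a^{4\theta-3}dt=O_P(1)$. Now (T1) proves (19).

*Step 2: $\chi$ is close to $q$.* In both cases $K^{-\theta'}=o(\sigma_K)$. By Lemma 4(c),
$$\Pi_0=(1-w_0)Y_0=q+o_P(\sigma_K).$$
We claim that $\hat{\mathbb E}[|\chi_t-q|\mid\mathcal G_0]=o_P(1)$, uniformly over the events counted in (19).

For $A$-events in $B$, this follows from (10) and Lemma 5(d).

For $a$-events in $B'$, we have $|\chi_t-\Pi_{t-}|\le\pi_A+1-w_{t-}=o_P(1)$. The martingale $\Pi$ has conditional variance $O_P(v_K)=o_P(1)$, so the claim holds there.

For $a$-events in $B$, let $m=\lceil\sqrt n\rceil$ and solve (9) from $\tau_m$:
$$X_t-q=\Gamma(\tau_m,t)(X_{\tau_m}-q)+\int_{(\tau_m,t]}\Gamma(s,t)\big[r(Y_{s-}-q)\,dH_a(s)+dM^X_s\big].$$
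On $B$ we have $\Gamma(\tau_m,t)=O_P(n^{-\theta/2})$. The measure $r\Gamma(s,t)\,dH_a(s)$ has mass at most $1$, so Lemma 5(d) controls the term containing $Y$. The martingale term has conditional variance at most $\nu_a(\tau_m,T]=o_P(1)$. Since $\chi_t$ is a convex combination of $X_{t-}$ and $Y_{t-}$, the claim follows.

*Step 3: conclusion.* By (13) and Steps 1 and 2, $\langle\Pi\rangle_T/\sigma_K^2\to1$ in probability. By Proposition 3 and Lemmas 4(c) and 5(b), the jumps of $\Pi$ have a $\mathcal G_0$-measurable bound that is $O_P(K^{-\theta'}+K^{-1/2})=o_P(\sigma_K)$. Apply (T3). ∎

## 6. Recombination tending to zero

The count $N_{ab_2}$ jumps up and down with respective intensities
$$f_a(1-r\pi_A)N_{ab_2}+rf_aN_a\pi_AY\qquad\text{and}\qquad d_a(z)N_{ab_2}.\tag{20}$$

### 6.1 The stable term

In this subsection assume only that $r\to0$ and $rK\to\infty$. Put $\beta=f_a/S$, so that $\theta=\beta r$. Since $\kappa(r)=1+O(r)$,
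$$m_K=q\big(1-e^{-(1+o(1))\theta\log(rK)}\big)\asymp\min\{1,r\log(rK)\},\qquad r+a_K=o(m_K).\tag{21}$$

**Lemma 6.** *If $L=L_K\to\infty$ slowly enough through the integers, and $n=\lceil L/\theta\rceil$, then*
$$\Lambda_K':=\frac{X_{\tau_n}}{q\theta}-\log\frac{qL}{\beta}\Rightarrow\Lambda .$$

*Proof.* First fix $L$ and $\delta\in(0,L)$, and put $n_0=\lceil\delta/\theta\rceil$. Both $n_0$ and $n$ are mesoscopic.

The number of $a$-newborns that copy an $A$-individual before $\tau_{n_0}$ has compensator at most
$$rf_a\int_0^{\tau_{n_0}}N_a\,dt\le O_P(1)\,\theta n_0 .$$
By Proposition 3(b), the tight factor can be chosen independently of $\delta$. Hence
$$\lim_{\delta\to0}\limsup_{K\to\infty}\hat{\mathbb P}\big(N_{ab_2}(\tau_{n_0})>0\big)=0 .\tag{22}$$

We may replace $\hat{\mathbb P}$ by $\mathbb P(\cdot\mid\tau_{n_0}<\infty)$. At times $\tau_{n_0}+u$ with $u$ bounded, Proposition 3 and Lemma 5(d) give $\theta N_a\to\delta e^{Su}$, $z\to e_A$ and $Y\to q$. Also $\tau_n-\tau_{n_0}\to S^{-1}\log(L/\delta)$.

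By (20) and (T2), on the event $N_{ab_2}(\tau_{n_0})=0$ the count $N_{ab_2}$ agrees whp with a process in which immigrants arrive at rate $qS\delta e^{Su}$ and found independent copies of $Z$. Letting $\delta\to0$ and using (22), we obtain $N_{ab_2}(\tau_n)\Rightarrow\Xi_L$, where
$$\mathbb Es^{\Xi_L}=\exp\Big(-qSL\int_0^\infty e^{-Sv}\big(1-\mathbb Es^{Z_v}\big)dv\Big),\qquad|s|\le1 .$$

Let $y=1-s\neq0$. The backward equation for $Z$ gives
$$\big(1-\mathbb Es^{Z_v}\big)^{-1}=e^{-Sv}/y+\beta(1-e^{-Sv}).$$
Integrating, with the principal logarithm,
$$\mathbb Es^{\Xi_L}=\exp\Big(\frac{qLy\log(\beta y)}{1-\beta y}\Big).$$
Take $s=e^{iu/(qL)}$ and let $L\to\infty$. The exponent equals
$$iu\log(qL/\beta)-iu\log|u|-\tfrac\pi2|u|+o(1).$$
So $\Xi_L/(qL)-\log(qL/\beta)\Rightarrow\Lambda$. Since $n\theta=L+O(\theta)$, a diagonal argument completes the proof. ∎

Choose $L$ as in Lemma 6, and so that $L\le\ell$, $L=o(rK)$ and $\theta\log^2L\to0$. Then $n$ is mesoscopic and $n^\theta\to1$. By Lemma 4(d),
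$$\begin{aligned}w_{\tau_n}(q-X_{\tau_n})&=q\kappa(r)\Big(\frac{L}{\theta K}\Big)^\theta\Big(1-\theta\log\frac{qL}\beta-\theta\Lambda_K'+o_P(\theta)\Big)\\&=q\kappa(r)(qrK)^{-\theta}\big(1-\theta\Lambda_K'+o_P(\theta)\big).\end{aligned}$$
By Lemmas 4(b) and 5(d),
$$(1-w_{\tau_n})(Y_{\tau_n}-q)=O_P(r\ell^{3/2}K^{-1/2})=o_P(a_K).$$
Since $\kappa(r)(qr)^{-\theta}\to1$, we conclude that
$$\Pi_{\tau_n}=m_K+a_K(\Lambda_K'+o_P(1)).$$

Next we bound the later noise. By Lemma 5(b) and Doob's inequality, $\int(1-w)\,dM^Y$ is uniformly $O_P(r\ell^{3/2}K^{-1/2})=o_P(a_K)$.

For $a$-events $t\in(\tau_n,t_*]$, equations (9) and (10) and Lemma 4(a) give
$$\hat{\mathbb E}[\chi_t\mid\mathcal G_{\tau_n}]\le X_{\tau_n}+r+r\big(H_a(t)-H_a(\tau_n)\big)\le O_P(r\log L)(1+t-\tau_n).$$
By Lemma 5(c), the conditional variance of $\int_{(\tau_n,t_*]}w\,dM^X$ is therefore
$$O_P\big(r\log L\cdot K^{-2\theta}n^{2\theta-1}\big)=O_P\big(a_K^2\log L/L\big)=o_P(a_K^2).$$

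Consequently, for $t\in[t_*,T]$,
$$\Pi_t=m_K+a_K(\Lambda_K'+o_P(1))+\mathcal M_t,\qquad\mathcal M_t:=\int_{(t_*,t]}w\,dM^X .\tag{23}$$
On this interval, (10) and Lemma 4(b) give
$$|X_t-\Pi_t|\le O_P(r),\qquad|\chi_t-\Pi_{t-}|\le O_P(r)\ \text{ at $a$-events},\tag{24}$$
with $\mathcal G_0$-measurable bounds. Since $\Pi$ is a martingale, (21), (23) and (24) imply $\hat{\mathbb E}[\chi_t\mid\mathcal G_{t_*}]=O_P(m_K)$ at these events. Hence
$$\hat{\mathbb E}\Big[\sup_{t_*\le s\le t}\mathcal M_s^2\,\Big|\,\mathcal G_{t_*}\Big]\le O_P(m_K)\,\nu_a(t_*,t].\tag{25}$$

### 6.2 Proof of Theorem 1(ii)

The hypothesis and (21) give $m_KK/\ell\to\infty$. By (25) and Lemma 5(a),
$$\sup|\mathcal M|=O_P\big(\sqrt{m_K\ell/K}\big)=o_P(m_K).$$
So (23) and (24) give $\chi_t=m_K(1+o_P(1))$ at all $a$-events after $t_*$. As $m_K\le q<1$ and $w=1-O_P(r)$ there, Lemma 5(a) yields $\langle\mathcal M\rangle_T=(1+o_P(1))s_K^2$.

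The jumps of $\mathcal M$ are at most $1/\min_{[t_*,T]}N_a=o_P(s_K)$. By (T3), $\xi_K:=\mathcal M_T/s_K\Rightarrow\xi$.

The hypotheses of (T3) remain true after conditioning on any events of $\mathcal G_{t_*}$ whose probabilities are bounded below. Thus $\xi_K$ is asymptotically independent of $\Lambda_K'$. Equation (23) at $t=T$ is the required decomposition.

Finally, (21) gives $s_K^2/a_K^2\asymp\ell\log(rK)/(rK)$ when $r\le1/\ell$. When $r\ge1/\ell$, it gives $s_K^2/a_K^2\le C\ell^3K^{2\theta-1}\to0$. This proves the last assertion. ∎

### 6.3 Proof of Theorem 1(i)

Put $t_1=t_*+\sqrt\ell$. We first show that
$$N_{ab_2}(t_1)/\ell\to x:=\lambda q\bar n_af_a/S\quad\text{in probability}.\tag{26}$$

Suppose $\lambda>0$. Then $rK\to\infty$ and $\log(rK)\sim\log\ell$, so $m_K\sim\lambda q\beta\ell/K$ by (21). Since $\nu_a(t_*,t_1]=o_P(\ell/K)$, equation (25) gives $\mathcal M_{t_1}=o_P(m_K)$. Now (23), (24) and Proposition 3(c) prove (26).

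Suppose $\lambda=0$, and take $n=\lceil K/\ell\rceil$. Then $rn\to0$, so the argument for (22) gives $X_{\tau_n}=0$ whp. On that event, (9) and Lemma 4(a) give
$$\hat{\mathbb E}[X_{t_1}\mid\mathcal G_{\tau_n}]\le r\big(H_a(T)-H_a(\tau_n)\big)=O_P(r\log\ell)=o_P(\ell/K).$$
So (26) holds in this case too.

Now work under $\mathbb P(\cdot\mid\tau_k<\infty)$. From time $t_1$, couple $N_{ab_2}$ with a critical birth–death process $\tilde Z$ whose birth and death rates are both $f_a$. Since $\tilde Z$ is a nonnegative martingale, $\sup\tilde Z=O_P(\ell)$. By (20) and Proposition 3(c), the discrepancy is at most
$$C(\tilde Z+rK)\big(r+e^{-c\sqrt\ell}\big).$$
Its integral up to $T$ is $o_P(1)$. By (T2), $N_{ab_2}(T)=\tilde Z(T-t_1)$ whp.

A single family of $\tilde Z$ survives to time $t$ with probability $1/(1+f_at)$, and its size is then geometric with mean $1+f_at$. So for fixed $s>0$, (26) gives
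$$\mathbb P\big(\tilde Z(s\ell)=0\big)\to e^{-x/(f_as)},\qquad\frac{\tilde Z(s\ell)}\ell\Rightarrow f_as\sum_{i=1}^{\mathcal N_s}E_i,$$
where $\mathcal N_s$ is Poisson with mean $x/(f_as)$.

It remains to replace $s\ell$ by $T-t_1=\ell/R+o_P(\ell)$. For the first limit this is allowed because $0$ is absorbing and the limit is continuous in $s$. For the second, Doob's inequality shows that the oscillation of $\tilde Z/\ell$ over an interval of length $\delta\ell$ has conditional second moment at most $C\delta\tilde Z(0)/\ell$. Taking $s=1/R$ proves (i). ∎

## 7. Proof of Theorem 2

Here we work under $\mathbb P$ in the natural filtration, and $\gamma$ is the solution of (1) started from $(z^0_A,z^0_a)$. Put $\delta(t)=z(t)-\gamma(t)$. The estimates (5) and (6), and the comparison in Step 5 of Proposition 3, apply with $t_*=0$. They give
$$\mathbb P(\mathrm{Fix})\to1,\qquad T=\ell/R+o_P(\ell),\qquad\sup_{t\le T}|\delta(t)|=o_P(1).$$

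*Step 1: mean square bounds.* Fix a small $\eta$, and let $\rho$ be the first time that $|\delta|>\eta$. Then $\rho>T$ with probability tending to one. We claim that
$$\mathbb E[|\delta(t)|^2;t<\rho]\le\frac CK,\qquad\mathbb E[z_A(t);t<\rho]\le Ce^{-ct},\qquad\mathbb E[\delta_A(t)^2;t<\rho]\le\frac{Ce^{-ct}}K .\tag{27}$$
On a fixed interval $[0,M]$ these bounds follow from Gronwall's lemma.

Let $\Psi$ be a positive definite quadratic Lyapunov form for the linearisation of (1) at $e_a$. If $M$ is large and $\eta$ is small, then for $M\le t<\rho$:

- the drift of $\Psi(\delta)$ is at most $-c\Psi(\delta)+C/K$;
- the drift of $z_A$ is at most $-cz_A$;
- the drift of $\delta_A^2$ is
$$2g_A(z)\delta_A^2+2\gamma_A\delta_A\big(g_A(z)-g_A(\gamma)\big)+\frac{(f_A+d_A(z))z_A}K\le-c\delta_A^2+C\gamma_A^2|\delta|^2+\frac{Cz_A}K .$$

Multiply each of the three processes by $e^{ct}$, stop at $\rho$, and take expectations. This proves the bounds in (27) in turn, after decreasing $c$ in the last one.

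*Step 2: an approximate martingale.* Put $\tilde\Pi_t=\omega(t)X_t+(1-\omega(t))Y_t$. By (3), $1-\omega\le C\gamma_A$. Thus
$$\tilde\Pi_0=\bar m_K+O(1/K),\qquad\tilde\Pi_T=X_T+o_P(K^{-1/2}).$$
By (9) and (17), the drift of $\tilde\Pi$ is
$$r(Y-X)\Big[\omega\Big(h_a(z)\frac{N_a}{N_a+1}-\bar h_a\Big)-(1-\omega)\Big(h_A(z)\frac{N_A}{N_A+1}-\bar h_A\Big)\Big].$$
The function $h_a$ is $z_A$ times a smooth function, and $\gamma_A/(N_A+1)\le1/K+|\delta_A|$. So before $\rho$ the drift is bounded in absolute value by $C(|\delta_A|+\gamma_A|\delta|+1/K)$. By (27), its integral up to $T$ is $O_P(K^{-1/2})$.

The martingale part of $\tilde\Pi$ coming from $A$-events has bracket density at most
$$C\gamma_A^2/N_A\le C(z_A/K+\delta_A^2).$$
By (27), this martingale is also uniformly $O_P(K^{-1/2})$.

*Step 3: the main term.* Up to $T\wedge\rho$, the martingale part coming from $a$-events has jumps $O(1/K)$ and bracket density
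$$\frac{\omega^2}{N_a}\Big[(f_a+d_a(z))\,X(1-X)+O(z_A+1/K)\Big].$$
Its total bracket is $O_P(\ell/K)$. Hence $\tilde\Pi_t=\bar m_K+o_P(1)$ on $[0,T]$, and $X_t=\bar m_K+o_P(1)$ on $[\sqrt\ell,T]$.

Since $\omega(0)\ge\exp(-\int_0^\infty\bar h_a)$, the numbers $\bar m_K$ stay away from $0$ and $1$. The total bracket is therefore
$$(1+o_P(1))\,c_a\bar m_K(1-\bar m_K)\,\ell/K .$$
Applying (T3) to this martingale, stopped at $T\wedge\rho\wedge\ell^2$, proves the theorem. ∎

## References

1. K. B. Athreya and S. Karlin, Embedding of urn schemes into continuous time Markov branching processes and related limit theorems, *Ann. Math. Statist.* 39 (1968).
2. V. Bansaye, X. Erny and S. Méléard, Sharp approximation and hitting times for stochastic invasion processes, arXiv:2212.14320.
3. A. D. Barbour, K. Hamza, H. Kaspi and F. C. Klebaner, Escape from the boundary in Markov population processes, *Adv. Appl. Probab.* 47 (2015).
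4. N. H. Barton, The effect of hitch-hiking on neutral genealogies, *Genet. Res.* 72 (1998), 123–133.
5. J. Bertoin, On the non-Gaussian fluctuations of the giant cluster for percolation on random recursive trees, arXiv:1305.4762.
6. G. Berzunza, Yule processes with rare mutation and their applications to percolation on $b$-ary trees, arXiv:1409.3051.
7. R. Brink-Spalink and C. Smadi, Genealogies of two linked neutral loci after a selective sweep in a large population of stochastically varying size, arXiv:1502.03837.
8. N. Champagnat, A microscopic interpretation for adaptive dynamics trait substitution sequence models, *Stochastic Process. Appl.* 116 (2006), 1127–1160.
9. A. Etheridge, P. Pfaffelhuber and A. Wakolbinger, An approximate sampling formula under genetic hitchhiking, *Ann. Appl. Probab.* 16 (2006), 685–729.
10. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
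11. S. Janson, Functional limit theorems for multitype branching processes and generalized Pólya urns, *Stochastic Process. Appl.* 110 (2004).
12. M. Möhle, Convergence results for compound Poisson distributions and applications to the standard Luria–Delbrück distribution, *J. Appl. Probab.* 42 (2005).
13. J. Schweinsberg, Dynamics of the evolving Bolthausen–Sznitman coalescent, *Electron. J. Probab.* 17 (2012).
14. J. Schweinsberg and R. Durrett, Random partitions approximating the coalescence of lineages during a selective sweep, *Ann. Appl. Probab.* 15 (2005), 1591–1651.
15. C. Smadi, An eco-evolutionary approach of adaptation and recombination in a large population of varying size, *Stochastic Process. Appl.* 125 (2015); arXiv:1402.4104.
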